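\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PR}{{\mathbb P}}
\newcommand{\bcO}{{\mathscr O}}
\newcommand{\bcS}{{\mathscr S}}
\newcommand{\GL}{{\rm GL}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Chords and $0$-cycles on quadric sections of cubics]
{\bf Chords and $0$-cycles on invariant quadric sections of cubics in $\PR^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $S\subset\PR^4$ be cut out by a general quadratic and a general cubic form invariant under the involution $\tau={\rm diag}(-1,-1,1,1,1)$. We give a short proof of the theorem of Guletski\u\i\ and Tikhomirov that $\tau$ acts trivially on the integral Chow group $CH^2(S)$. Completing a square produces a family of chords of $S$ parametrized by a rational surface. For a general point $P$ of $S$, two of these chords cut out cycles $P+R$ and $\tau(P)+R$, so that $P$ is rationally equivalent to $\tau(P)$.
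\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to explain, by a direct computation, why a point on a sextic $K3$-surface with a linear symplectic involution is rationally equivalent to its image. The surfaces in question are the intersections $S$ of a quadric and a cubic in $\PR^4$ whose equations are invariant under $\tau={\rm diag}(-1,-1,1,1,1)$. Guletski\u\i\ and Tikhomirov proved that $\tau^*$ is the identity on $CH^2(S)$ when $S$ is general, \cite[Theorem 4]{GT}. Their proof studies a pencil of such surfaces by means of relative Picard schemes, mixed Hodge structures and intermediate Jacobians. The last section of \cite{GT}, on cubic threefolds, plays no part in that proof and is not reproved here.

The Bloch--Beilinson conjectures predict the same conclusion for every symplectic automorphism of a projective $K3$-surface. Other involutions in low degree were treated in \cite{V92} and \cite{Pedrini}, see also the spreading method of \cite{V13}, and an infinite series of families in \cite{HK}. Voisin then settled all symplectic involutions, \cite{V12}, and Huybrechts all finite orders, \cite{Huybrechts}. Derived categories and arithmetic groups have since removed the restriction on the order, \cite{LYZ}, \cite{CL}. The simplest earlier proof we know for the sextics is the one in \cite{V12}. It uses a family of Prym varieties and an ample curve with rational components to show that the anti-invariant $0$-cycles form a finite-dimensional group. It concludes by an extension of Roitman's theorem on such groups, proved by a monodromy argument, and by Roitman's theorem on torsion.

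The proof below needs none of these tools, but it is specific to sextics. In Section \ref{chords} we complete a square in the equations of $S$ and obtain a family of chords parametrized by an open subset of a del Pezzo surface. As that surface is rational, all the chords cut out the same class on $S$. In Section \ref{action} we write down two of them which cut out $P+R$ and $\tau(P)+R$, and cancel $R$ (Theorem \ref{identity}). The argument works with integral coefficients throughout. The usual specialization then removes the generality assumption (Corollary \ref{all}).

The ingredients have precedents. Projection from the fixed line of $\tau$, with its reducible discriminant, is used for cubic threefolds in \cite[Section 5]{GT}. The closest construction is that of Bolognesi and Pedrini, \cite{BP}, who attach a del Pezzo surface of degree $1$ to a nonsingular cubic fourfold with a symplectic involution in order to study its cycles; see also \cite{Marquand} and \cite{BBM}. Our del Pezzo surface is theirs, for a singular fourfold (Remark \ref{geometry}). Deducing relations between $0$-cycles from rational quotients goes back to Inose and Mizukami, \cite{IM}. What we have not found in the literature is the use of this surface to parametrize chords of $S$, and the resulting cancellation.

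\section{Notation and standard facts}
\label{notation}

The ground field is $\CC$ and Chow groups are integral. The involution is
$$
\tau(x_0:x_1:x_2:x_3:x_4)=(-x_0:-x_1:x_2:x_3:x_4)\;.
$$
Let $V$ be the vector space of pairs $(F,\Phi)$ of $\tau$-invariant forms of degrees $2$ and $3$. Thus
\begin{equation}
\label{forms}
F=q(x_0,x_1)+f_2\;,\qquad
\Phi=l_{00}x_0^2+l_{01}x_0x_1+l_{11}x_1^2+f_3\;,
\end{equation}
where $q$ is quadratic and $l_{ij}$, $f_2$, $f_3$ are forms in $x_2,x_3,x_4$ of degrees $1$, $2$, $3$. Every nonsingular quadric or cubic preserved by $\tau$ has such an equation, since an anti-invariant equation $x_0A+x_1B=0$ has a singular point where $x_0=x_1=A=B=0$. We write $S$ for the scheme $F=\Phi=0$, and \emph{general} refers to a nonempty Zariski open subset of $V$. When $S$ is a nonsingular surface it is irreducible and lies in no hyperplane, being a complete intersection of type $(2,3)$.

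We use three textbook facts.

\medskip

\begin{itemize}
\item[(A)] {\it Let $h(u,v,z)$ be homogeneous of degree $6$ for the weights $1,1,2$, with no critical point in $\CC^3\smallsetminus\{0\}$. Then $w^2=h(u,v,z)$ defines a nonsingular rational surface in $\PR(1,1,2,3)$.}
\end{itemize}

\medskip

This is the standard model of a del Pezzo surface of degree $1$. Indeed, the affine cone is nonsingular outside the origin. The monomial $z^3$ must occur in $h$, so the surface misses the two singular points of $\PR(1,1,2,3)$. By adjunction its anticanonical bundle is the ample bundle $\bcO(1)$, and del Pezzo surfaces are rational, \cite[Chapter 8]{Dolgachev}.

\medskip

\begin{itemize}
\item[(B)] {\it Let $U$ be an open subset of a nonsingular projective rational surface $D$, let $X$ be a nonsingular projective variety, and let $Z\subset U\times X$ be a subscheme finite and flat over $U$. Then the class of the fibre $Z_\xi$ in $CH_0(X)$ does not depend on $\xi\in U$.}
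\end{itemize}

\medskip

Indeed, the closure of $Z$ induces a homomorphism $CH_0(D)\to CH_0(X)$ taking $[\xi]$ to $[Z_\xi]$ for $\xi\in U$, and all points of $D$ have the same class, \cite[Sections 10.1 and 16.1]{Fulton}.

\medskip

\begin{itemize}
\item[(C)] {\it The group $CH_0(X)$ of an irreducible projective variety $X$ is generated by the points of any nonempty open subset.}
\end{itemize}

\medskip

To see this, pass through a given point an irreducible curve meeting the open subset, and move the point by linear equivalence on the normalization of the curve.

\section{A rational family of chords}
\label{chords}

We first simplify the equations.

\begin{lemma}
\label{normal}
After a linear change of coordinates commuting with $\tau$, a general $S$ is defined by the forms
\begin{equation}
\label{nf}
F_0=x_0x_1-f(x_2,x_3,x_4)\;,\qquad
\Phi_0=x_2x_0^2+x_3x_1^2-g(x_2,x_3,x_4)\;,
\end{equation}
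where $f$ is quadratic, $g$ is cubic, and the polynomial
$$
h(u,v,z)=g(u^2,v^2,z)+2uv\,f(u^2,v^2,z)
$$
has no critical point in $\CC^3\smallsetminus\{0\}$.
\end{lemma}

\begin{proof}
For a general pair (\ref{forms}) the form $q$ is nondegenerate and the three forms $l_{ij}$ are linearly independent. Choose $x_0,x_1$ so that $q=x_0x_1$. This does not change the span of the $l_{ij}$, so we may next choose $x_2,x_3,x_4$ with $l_{00}=x_2$ and $l_{11}=x_3$. Now $F$ and $\Phi-l_{01}F$ have the shape (\ref{nf}).

In other words, the morphism
$$
(\gamma,l,f,g)\mapsto\gamma^*(F_0,\;\Phi_0+lF_0)\in V
$$
is dominant, where $\gamma\in\GL_2\times\GL_3$ and $l$ is a linear form in $x_2,x_3,x_4$. Its source is irreducible, so the image of any nonempty open subset contains a nonempty open subset of $V$. The condition on $h$ is open in $(f,g)$, because $\PR(1,1,2)$ is complete. It holds for $f=0$ and $g=x_2^3+x_3^3+x_4^3$, which give $h=u^6+v^6+z^3$.
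\end{proof}

Fix a nonsingular $S$ as in Lemma \ref{normal}. By (A), the equation $w^2=h(u,v,z)$ defines a nonsingular projective rational surface $D$. Setting $v=1$, we identify its open subset $uv\neq0$ with
$$
U=\{(u,z,w)\in\CC^3\;|\;u\neq0,\;\;w^2=h(u,1,z)\}\;.
$$
To a point $\xi=(u,z,w)$ of $U$ we attach the affine line
$$
L_\xi=\{(t:w-ut:u^2:1:z)\;|\;t\in\CC\}\subset\PR^4\;.
$$

\begin{lemma}
\label{constant}
The scheme $Z_\xi=L_\xi\cap S$ is defined on $L_\xi$ by the equation
\begin{equation}
\label{quadratic}
ut^2-wt+f(u^2,1,z)=0\;,
\end{equation}
and its class in $CH^2(S)$ does not depend on $\xi\in U$.
\end{lemma}

\begin{proof}
For $(x_2,x_3,x_4)=(u^2,1,z)$ we have
\begin{equation}
\label{square}
\Phi_0+2uF_0=(ux_0+x_1)^2-h(u,1,z)=(ux_0+x_1)^2-w^2\;.
\end{equation}
The right hand side vanishes on $L_\xi$. Hence $Z_\xi$ is defined on $L_\xi$ by $F_0=0$ alone, and this is (\ref{quadratic}). The leading coefficient $u$ is invertible on $U$, so (\ref{quadratic}) defines a subscheme of $U\times S$ which is finite and flat of degree $2$ over $U$. It remains to apply (B).
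\end{proof}

\section{The $\tau$-action on $0$-cycles}
\label{action}

\begin{theorem}
\label{identity}
For a general nonsingular complete intersection $S$ of a $\tau$-invariant quadric and a $\tau$-invariant cubic in $\PR^4$, one has $\tau^*={\rm id}$ on $CH^2(S)$.
\end{theorem}

\begin{proof}
Take coordinates as in Lemma \ref{normal}. By (C), it is enough to show that $[P]=[\tau(P)]$ for the points $P$ of $S$ at which $x_2x_3\neq0$. Write such a point as $P=(a:b:u^2:1:z)$ with $u\neq0$, and put
$$
R=(b/u:ua:u^2:1:z)\;.
$$
The equations of $S$ give $f(u^2,1,z)=ab$ and $g(u^2,1,z)=u^2a^2+b^2$. Therefore $h(\pm u,1,z)=(ua\pm b)^2$, and the points
$$
\xi_+=(u,\,z,\,ua+b)\qquad\hbox{and}\qquad\xi_-=(-u,\,z,\,ua-b)
$$
belong to $U$. For these two points the equation (\ref{quadratic}) becomes, respectively,
$$
(t-a)(ut-b)=0\qquad\hbox{and}\qquad-(t+a)(ut-b)=0\;.
$$
On $L_{\xi_+}$ we have $x_1=ua+b-ut$, so the roots $a$ and $b/u$ give the points $P$ and $R$. On $L_{\xi_-}$ we have $x_1=ua-b+ut$, so the roots $-a$ and $b/u$ give $\tau(P)$ and $R$. By Lemma \ref{constant},
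$$
[P]+[R]=[Z_{\xi_+}]=[Z_{\xi_-}]=[\tau(P)]+[R]\;,
$$
whence $[P]=[\tau(P)]$.
\end{proof}

This is the full statement of \cite[Theorem 4]{GT}. It extends to the special members of the family in the usual way.

\begin{corollary}
\label{all}
One has $\tau^*={\rm id}$ on $CH^2(S)$ for every pair $(F,\Phi)\in V$ which defines a nonsingular surface $S$.
\end{corollary}

\begin{proof}
Given a cycle on the total space of a smooth projective family over a nonsingular base, the points of the base over which it restricts to a rationally trivial cycle form a countable union of closed algebraic subsets, \cite[Lemma 3.2]{VoisinBook}. Let $\bcS\to V^\circ$ be the universal surface over the open set of pairs in the statement. It is smooth with irreducible fibres, so $\bcS$ is nonsingular and irreducible. Apply the quoted fact to the family $\bcS\times_{V^\circ}\bcS\to\bcS$ and to the difference between the diagonal and the graph of $\tau$. We find that the triples $(F,\Phi,P)\in\bcS$ with $[P]=[\tau(P)]$ form a countable union of closed subsets. This union contains a nonempty open set by Theorem \ref{identity}. By Baire's theorem, one of the closed subsets is all of $\bcS$.
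\end{proof}

\begin{remark}
\label{geometry}
Here is the picture behind the computation. A general plane through the fixed line $x_2=x_3=x_4=0$ meets $S$, away from that line, in four points $P$, $R$, $\tau(P)$, $\tau(R)$. They are the vertices of a parallelogram, on which $\tau$ acts as the central symmetry. The conic (\ref{square}) is a pair of opposite sides, and $D$ parametrizes the sides of all these parallelograms. The proof compares two adjacent sides.

To recover the construction of \cite{BP}, consider the singular cubic fourfold $\Phi_0+x_5F_0=0$ in $\PR^5$. The discriminant of its projection from the fixed line is the union of the quadric cone $x_5^2=4x_2x_3$ and the cubic surface $g+x_5f=0$. The cone is parametrized by $(x_2:x_3:x_4:x_5)=(u^2:v^2:z:2uv)$, and $g+x_5f$ restricts to $h$. Thus $D$ is the double cover of the cone branched at the vertex and along the intersection with the cubic surface.
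\end{remark}

\end{document}
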